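\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sech}{sech}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bpsi}{\boldsymbol\psi}

\title[Exact quantization for the discrete Mathieu operator]
{Exact Quantization and Borel Summation for the Discrete Mathieu Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

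\begin{document}

\begin{abstract}
We consider the discrete Mathieu operator with complex coupling on
$N$-periodic sequences. For nonreal coupling and large $N$, Klopp and
Oltman found local quantization conditions whose actions are known up to
$O(N^{-2})$. We give the actions exactly, as logarithms of ratios of four
Fredholm determinants. The resulting condition holds for every $N$, every
nonzero coupling and every energy, and it has a version for every rational
frequency. For nonreal coupling we obtain expansions with exponentially
small errors throughout the energy plane. On the image of the classical
symbol, corners included, the expansions are Borel summable and the
Borel-summed quantization condition is exact.
\end{abstract}

\maketitle

\section{Introduction}

Let $M,N\ge1$ be coprime integers and put $h=2\pi M/N$. Given
$p_0,x_0\in\C$ and $\lambda\in\C\setminus\{0\}$, let $H$ act on
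$N$-periodic sequences by
\begin{equation}
 (Hu)_n=\tfrac12\bigl(e^{ip_0}u_{n+1}+e^{-ip_0}u_{n-1}\bigr)
 +\lambda\cos(hn+x_0)u_n .
\end{equation}
Our aim is to locate the eigenvalues of $H$. The phases enter only through
Chambers' formula (Lemma~\ref{lem:chambers}),
\begin{equation}\label{eq:chambers}
 2^N\det(E-H)=m(E,\lambda)-2R_N,\qquad
 R_N=\cos(Np_0)+\lambda^N\cos(Nx_0).
\end{equation}
The polynomial $m$ is independent of $p_0,x_0$ and even in $\lambda$.
It is therefore enough to compute it for
\[
 \lambda=e^{\xi},\qquad 0\le\theta:=\Im\xi\le\pi .
\]

\subsection{Main results}

Suppose for the moment that $0<\theta<\pi$. The symbol
$\cos p+\lambda\cos x$ has range $\Sigma_\lambda=[-1,1]+\lambda[-1,1]$.
Inside this parallelogram the classical actions are
\[
 P(E)=\frac1{2\pi}\int_0^{2\pi}\arccos(E-\lambda\cos z)\dd z,\qquad
 Z(E)=\frac1{2\pi}\int_0^{2\pi}\arccos\frac{E-\cos p}{\lambda}\dd p,
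\]
with $0<\Re\arccos<\pi$. Klopp and Oltman \cite[Theorem~1]{KO} proved that,
for $M=1$ and large $N$,
\[
 m=2\cos(NP_N)+2\lambda^N\cos(NZ_N),\qquad
 P_N-P,\ Z_N-Z=O(N^{-2}),
\]
near each point of $\Sigma_\lambda$ other than a corner. They have separate
local formulas in the exterior and at the corners. We determine the
corrected actions completely.

Let $\mathsf x=t$ and $\mathsf p=-ih\partial_t$ on $L^2(\R)$. For $h>0$ and
$|\Im\xi|<\pi$ put
\begin{equation}
 \mathsf O_\xi=\cosh\mathsf p+e^\xi\cosh\mathsf x,\qquad
 \Delta(E;\xi)=\det\bigl(1-E\,\mathsf O_\xi^{-1}\bigr).
\end{equation}
The sum is taken in the sense of forms. The determinant is entire in $E$
and continues analytically to $|\Im\xi|<\pi+h/2$
(Lemma~\ref{lem:kernel}). We attach one determinant to each corner:
\begin{equation}
 \begin{aligned}
 D_1&=\Delta(E;\xi),&D_2&=\Delta(-E;\xi-i\pi),\\
 D_3&=\Delta(-E;\xi),&D_4&=\Delta(E;\xi-i\pi).
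 \end{aligned}
\end{equation}
Indices are read modulo $4$. Define
\begin{equation}\label{eq:actions}
 P_h=\frac\pi2+\frac{ih}{2\pi}\log\frac{D_1D_2}{D_3D_4},\qquad
 Z_h=\frac\pi2+\frac{ih}{2\pi}\log\frac{D_2D_3}{D_1D_4},
\end{equation}
with logarithms vanishing at $E=0$, and put
\[
 X=e^{2\pi iP_h/h},\qquad Y=e^{2\pi iZ_h/h},\qquad \Lambda=e^{2\pi\xi/h}.
\]
The functions $X$ and $Y$ are meromorphic in $E\in\C$.

\begin{theorem}[Exact quantization]\label{thm:exact}
Let $N\ge1$ and $0\le\theta\le\pi$.
\begin{itemize}
\item[(i)] If $M=1$, then $m=X+X^{-1}+\lambda^N(Y+Y^{-1})$. Thus, for all
$E,p_0,x_0\in\C$,
\begin{equation}\label{eq:main}
 E\in\Spec H\quad\Longleftrightarrow\quad
 \cos(NP_h)+\lambda^N\cos(NZ_h)=R_N .
\end{equation}
\item[(ii)] For any $M$ coprime to $N$, put $q=e^{2\pi iN/M}$. Then
\begin{equation}\label{eq:mainM}
 m=\tr\bigl[\mathcal T(q^M)\cdots\mathcal T(q^2)\mathcal T(q)\bigr],
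\end{equation}
where
\[
 \mathcal T(\zeta)=\begin{pmatrix}
 X^{-1}+\Lambda Y^{-1}&\Lambda(Y^{-1}-\zeta^{-1}X^{-1})\\
 X-\zeta Y&X+\Lambda Y\end{pmatrix}.
\]
\end{itemize}
The singularities of these expressions at the zeros of the $D_j$ are
removable.
\end{theorem}

We turn to small $h$, with $0<\theta<\pi$ fixed. The zeros of $D_j$ lie in
the outward cone $\mathcal C_j$ at the $j$th corner:
\[
 \mathcal C_1=-\mathcal C_3=[1,\infty)+\lambda[1,\infty),\qquad
 \mathcal C_2=-\mathcal C_4=(-\infty,-1]+\lambda[1,\infty).
\]
Hence $P_h$ and $Z_h$ are analytic on the star-shaped domain
$\Omega_\lambda=\C\setminus\bigcup_j\mathcal C_j$. This domain contains all
of $\Sigma_\lambda$ except the corners.

For a formal series $\widehat f=\sum a_k(E)h^k$, we write
$f_h\simeq\widehat f$ if, locally uniformly in $E$,
\begin{equation}\label{eq:gevrey}
 \Bigl|f_h-\sum_{k<n}a_kh^k\Bigr|\le C^{n+1}n!\,|h|^n
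 \qquad\text{for all $n\ge0$ and all small $h$.}
\end{equation}
Truncation at $n=\lfloor\varepsilon/|h|\rfloor$, with $\varepsilon$ small,
then leaves an error $O(e^{-c/|h|})$. The series is \emph{Borel summable} if
$B(\zeta)=\sum a_k\zeta^k/k!$ converges near zero and continues along
$[0,\infty)$ with at most exponential growth. Its Borel sum is
$\int_0^\infty e^{-t}B(ht)\dd t$.

\begin{theorem}[Borel summation away from the corners]\label{thm:borel}
Fix $0<\theta<\pi$. There are formal series
\[
 \widehat P=P+\sum_{k\ge1}P^{(k)}h^{2k},\qquad
 \widehat Z=Z+\sum_{k\ge1}Z^{(k)}h^{2k},
\]
with coefficients analytic on $\Omega_\lambda$, such that the following hold.
\begin{itemize}
\item[(i)] $P_h\simeq\widehat P$ and $Z_h\simeq\widehat Z$ on
$\Omega_\lambda$.
\item[(ii)] Each $E_*\in\Sigma_\lambda\setminus\{\pm1\pm\lambda\}$ has a
complex neighborhood on which $\widehat P$ and $\widehat Z$ are Borel
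summable. For small $h>0$ their Borel sums there are exactly $P_h$ and $Z_h$.
\end{itemize}
The coefficients are given by the recursion \eqref{eq:recursion}. In
particular,
\begin{equation}\label{eq:first}
 \bigl(P^{(1)},Z^{(1)}\bigr)=
 \tfrac1{24}\,\lambda\partial_\lambda(E\partial_E+\lambda\partial_\lambda)
 \,(P,Z).
\end{equation}
\end{theorem}

To treat the corner $1+\lambda$ and its cone, put
\[
 \mathcal Q_\lambda=(-1,\infty)+\lambda(-1,\infty),\qquad
 V=P+Z+i\xi,\qquad V_h=P_h+Z_h+i\xi,\qquad w=V_h/h .
\]
The function $V_h$ involves only $D_2$ and $D_4$, so it is analytic on
$\mathcal Q_\lambda$.

\begin{theorem}[Corners and outward cones]\label{thm:corner}
Fix $0<\theta<\pi$.
\begin{itemize}
\item[(i)] On each convex open set $\mathcal U\Subset\mathcal Q_\lambda$ and
for small $h>0$, there is an analytic function $J_h$ with
\begin{equation}\label{eq:gammaX}
 X^{-1}=\frac{\sqrt{2\pi}\,h^{-w}e^{J_h/h}}{\Gamma(\frac12+w)} .
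\end{equation}
We have $V_h\simeq\widehat V$ and $J_h\simeq\widehat J$, where $\widehat V$
and $\widehat J$ are series in $h^2$. Their leading terms are $V$ and the
continuation of $-2\pi iP+V(\log V-1)$ from the inward curve $V>0$.
If $M=1$, then
\begin{equation}\label{eq:twogamma}
 m=\frac{\sqrt{2\pi}\,h^{w}e^{-J_h/h-i\pi w}}{\Gamma(\frac12-w)}
 +\frac{\sqrt{2\pi}\,(1+\lambda^{2N}e^{2\pi iw})h^{-w}e^{J_h/h}}
 {\Gamma(\frac12+w)} .
\end{equation}
\item[(ii)] On a neighborhood of $1+\lambda$, the series $\widehat V$ and
$\widehat J$ are Borel summable, with sums $V_h$ and $J_h$ for small $h>0$.
\end{itemize}
\end{theorem}

The symmetries \eqref{eq:symm} carry Theorem~\ref{thm:corner} to the other
three corners. The four resulting copies of $\mathcal Q_\lambda$ cover $\C$.

\begin{rem}
Theorem~\ref{thm:exact} includes real coupling, and so applies to the usual
Harper matrix. Theorems~\ref{thm:borel} and~\ref{thm:corner} do not, and we
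claim no uniformity as $\lambda$ approaches the real axis. Away from
$\Sigma_\lambda$ we prove exponential accuracy but not Borel summability.
\end{rem}

\subsection{Interpretation of the results}

By Theorem~\ref{thm:borel}(ii), the semiclassical series alone determine the
spectrum in $\Sigma_\lambda\setminus\{\pm1\pm\lambda\}$. Once their Borel
sums are inserted in \eqref{eq:main}, no exponentially small correction
remains, whatever the complex phases. Theorem~\ref{thm:corner}(ii) says the
same at the corners. The actions depend on $M$ and $N$ only through $h$, so
the asymptotic statements are uniform over all small frequencies $M/N$.

\begin{example}[The Scottish flag matrix]
Let $\lambda=i$, $M=1$, $p_0=x_0=0$ and $4\mid N$. Then \eqref{eq:main} reads
\[
 \cos\tfrac N2(P_h+Z_h)\,\cos\tfrac N2(P_h-Z_h)=1 .
\]
On the open segment from $0$ to $1+i$ one has $\Im(P-Z)<0$
\cite[Lemma~E.2]{KO}. Near a compact subsegment the second factor is thus
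exponentially large, and every eigenvalue there satisfies
$P_h+Z_h\in h(\Z+\frac12)+O(e^{-cN})$. Since $(P+Z)'\ne0$, a truncation of
$\widehat P+\widehat Z$ locates these eigenvalues within $O(e^{-cN})$.
The classical rule of \cite{KO} locates them within $O(N^{-2})$.
\end{example}

\subsection{Relation to earlier work}

The closest work is \cite{KO}, which uses the complex WKB method. The shapes
of \eqref{eq:main} and \eqref{eq:twogamma} come from there, with actions
known up to $O(N^{-2})$. So do the ideas of reading the trace from
Wronskians and of cancelling zeros against a Gamma factor. The operator
$\mathsf O_\xi$ also appears there, in the study of those zeros. The only
results of \cite{KO} needed for our theorems are the classical facts in
Section~\ref{sec:classical}. Monodromy matrices of the form $\mathcal T$
were found by Buslaev and Fedotov \cite{BF}; Theorem~\ref{thm:exact}
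expresses the coefficients through determinants. Becker and Oltman \cite{BO}
study $|\lambda|=1$ and list general rational frequencies as a further
problem. Like them, we use the zero-diagonal form of \cite{JK,JKK}.

The operator $\mathsf O_\xi$ is the quantized mirror curve of local
$\mathbb P^1\times\mathbb P^1$, whose determinant is the subject of a
conjecture of Grassi, Hatsuda and Mari\~no \cite{GHM}. The kernel of its
inverse is due to Kashaev, Mari\~no and Zakany \cite{KMZ}, and is of the type
studied by Tracy and Widom \cite{TW}. Hatsuda, Katsura and Tachikawa
\cite{HKT} related this geometry to the Hofstadter model. Bilinear relations
between such determinants were proposed in \cite{GHM2,BGT}.
Proposition~\ref{prop:bethe} is a weak form of relations of that kind, and we
prove it directly. None of these conjectures is assumed.

Exact quantization by Borel summation goes back to Voros \cite{Voros}. For
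difference equations see \cite{AHT,DL1,DL2}, and see \cite{GS} for numerical
evidence that the perturbation series of quantized mirror curves are Borel
summable. We know of no earlier proof of Borel summability for the actions
of the Harper equation.

\subsection{Outline of the proof}

\paragraph{\textbf{Exact reduction.}}
In Section~\ref{sec:prelim} we write $m$ and $\Delta$ in terms of one
difference equation with an exponentially decaying coefficient. In
Section~\ref{sec:exact} we show that the determinants are the limits at
$\pm\infty$ of its solutions. Liouville's theorem then gives the monodromy,
and also an exact equation at each zero of $D_j$.

\paragraph{\textbf{Expansions.}}
Section~\ref{sec:real} expands $\log\Delta$ for real $h$ by means of an
elliptic parametrix.

\paragraph{\textbf{Borel summation.}}
It remains to show that $D_j\ne0$ for $h$ in a sector of opening greater than
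$\pi$. In Section~\ref{sec:borel} we multiply the exact equations over all
zeros in a small disc. The interactions between zeros cancel in pairs. For
nearly imaginary $h$, what is left contradicts the positivity of four
classical actions. No Stokes geometry is needed.

\paragraph{\textbf{Corners.}}
Section~\ref{sec:corner} finds the zeros of $D_1$ and removes them with a
Gamma factor. Appendix~\ref{app:gevrey} collects the facts we use about
\eqref{eq:gevrey}.

\subsection{Notation}

\begin{center}\small
\begin{tabular}{|l|l|l|}\hline
\textbf{Symbol}&\textbf{Meaning}&\textbf{Where}\\\hline
$\eta=h/2$&step of the difference equation&Section~\ref{sec:prelim}\\
$\Xi,\ L$&edge weight and transfer matrix&\eqref{eq:Xi}\\
$U_\xi$&quantum square root of $\Xi$&\eqref{eq:U}\\
$\mathbb S$&sector of complex values of $h$&Lemma~\ref{lem:complex}\\
$c_j$&$c_1=c_3=\pi+i\xi$, \ $c_2=c_4=-i\xi$&Proposition~\ref{prop:bethe}\\
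$\widehat F_j,\ F_j$&expansion of $h\log D_j$ and its leading term&
Section~\ref{sec:real}\\
$V_j$&action vanishing at the $j$th corner&\eqref{eq:Vj}\\\hline
\end{tabular}
\end{center}

\section{Preliminary reductions}\label{sec:prelim}

\subsection{The trace polynomial}

Put $\eta=h/2$ and
\begin{equation}\label{eq:Xi}
 \Xi(u)=1+\lambda^2+2\lambda\cosh2u,\qquad
 L(u)=\begin{pmatrix}2E&-\Xi(u)\\1&0\end{pmatrix}.
\end{equation}

\begin{lemma}\label{lem:chambers}
The trace $m=\tr[L(u+i(N-1)\eta)\cdots L(u+i\eta)L(u)]$ is independent of
$u$. It satisfies \eqref{eq:chambers} and
\begin{equation}\label{eq:symm}
 m(E,\lambda)=m(E,-\lambda)=(-1)^Nm(-E,\lambda)
 =\overline{m(\bar E,\bar\lambda)} .
\end{equation}
\end{lemma}

\begin{proof}
The trace is a sum over sets of disjoint edges of the $N$-cycle. An edge
contributes $-\Xi(u+ik\eta)$ and an uncovered vertex contributes $2E$. So it
is a Laurent polynomial in $e^{2u}$ of degree at most $N/2$. It is invariant
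under multiplication of $e^{2u}$ by the primitive $N$th root of unity
$e^{ih}$, hence constant. Comparing $u=0$ with $u=i\pi/2$ gives
\eqref{eq:symm}.

Write $2H=A+A^{-1}+\lambda(B+B^{-1})$, where $(Au)_n=e^{ip_0}u_{n+1}$ and
$(Bu)_n=e^{i(hn+x_0)}u_n$. With $W=AB$ we have
\[
 2H=(1+\lambda W^{-1})A+A^{-1}(1+\lambda W),\qquad WA=e^{-ih}AW,
\]
and $W^N=(-1)^{N-1}e^{iN(p_0+x_0)}$. Let $e_0$ be an eigenvector of $W$. The
vectors $A^ke_0$ form an eigenbasis, with eigenvalues $\nu_k=e^{-ikh}\nu_0$.
In this basis $2H$ is cyclic tridiagonal with zero diagonal. Opposite entries
have product $(1+\lambda/\nu_k)(1+\lambda\nu_k)$, which is $\Xi$ at
$e^{2u}=\nu_k$. Therefore $\det(2E-2H)$ is $m$ minus the two products around
the cycle. Their sum is
\[
 e^{iNp_0}\prod_k(1+\lambda/\nu_k)+e^{-iNp_0}\prod_k(1+\lambda\nu_k)=2R_N .
 \qedhere
\]
\end{proof}

\subsection{An integral kernel for the determinant}

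Let $h>0$ be arbitrary. Define $S$, and then $U_\xi$, by
\begin{equation}\label{eq:U}
 \log S(u)=\int_\R\frac{\log(2\cosh t)}{h\cosh(2\pi(u-t)/h)}\dd t,\qquad
 U_\xi(u)=e^{\xi/2}S(u-\xi/2)S(u+\xi/2).
\end{equation}
The kernel in this integral is even and has integral $1/2$. Moving the
contour shows that $\log S$ is analytic for $|\Im u|<(\pi+\eta)/2$. A residue
calculation gives $S(u+i\eta/2)S(u-i\eta/2)=2\cosh u$, which continues $S$
meromorphically. Hence $U_\xi$ is even, it is analytic and zero-free for
$|\Im u|<(\pi-|\Im\xi|+\eta)/2$, and
\begin{equation}\label{eq:Uprop}
 U_\xi(u+i\eta/2)U_\xi(u-i\eta/2)=\Xi(u),\qquad
 U_\xi(u)\sim e^{\xi/2\pm u}\quad(\Re u\to\pm\infty).
\end{equation}
The asymptotics are uniform in horizontal strips. For $|\Im\xi|<\pi$ and real
$u$, $\log U_\xi$ is the convolution of $\log\Xi$ with the same kernel.

For real $\xi$, the next formula is that of \cite[\S2.1]{KMZ}. We include a
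proof in our normalization.

\begin{lemma}\label{lem:kernel}
Let $|\Im\xi|<\pi$. Then $\mathsf O_\xi^{-1}$ is trace class, with trace norm
$O(1/h)$ for $h\le1$. The zeros of $\Delta$ lie in
$[1,\infty)+e^\xi[1,\infty)$. Moreover $\Delta(E;\xi)=\det(1-E\mathsf K)$,
where $\mathsf K$ has kernel
\begin{equation}\label{eq:kernel}
 U_\xi(u)^{-1/2}\,\kappa(u-t)\,U_\xi(t)^{-1/2},\qquad
 \kappa(u)=\frac1{h\cosh(\pi u/h)} .
\end{equation}
This formula continues $\Delta$ to $|\Im\xi|<\pi+\eta$.
\end{lemma}

\begin{proof}
\textbf{Positive coupling.}
Let $\mathsf v=-i\eta\partial_u$. By the Stone--von Neumann theorem we may
take $\mathsf x=u-\mathsf v$ and $\mathsf p=u+\mathsf v$. These are conjugate
to $\mp\mathsf v$ by the factors $e^{\mp iu^2/2\eta}$. Let $H^2$ be the Hardy
space of the strip $|\Im u|<\eta/2$, which is the form domain of
$\cosh\mathsf v$. By the Paley--Wiener and three-lines theorems, the form
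domain of $\mathsf O_\xi$ is $\{f:e^{\pm u/2}f\in H^2\}$, and its form is
\[
 \frac12\int_\R\Bigl((e^u+\lambda e^{-u})\,|f(u-i\eta/2)|^2
 +(e^{-u}+\lambda e^{u})\,|f(u+i\eta/2)|^2\Bigr)\dd u .
\]
Let $G$ be the outer function on the strip for which $|G|^2$ equals these two
weights on the corresponding boundary lines. The product of the weights is
$\Xi$, so Poisson's formula gives $|G|^2=U_\xi$ on $\R$. Also
$|G|\asymp e^{|\Re u|/2}$. Thus $f\mapsto Gf$ maps the form domain onto $H^2$
and turns the form into that of $\cosh\mathsf v$. It follows that
$\mathsf O_\xi^{-1}=G^{-1}(\cosh\mathsf v)^{-1}\bar G^{-1}$. Since
$(\cosh\mathsf v)^{-1}$ is convolution with $\kappa$, this is unitarily
equivalent to $\mathsf K$. Its trace is $h^{-1}\int U_\xi^{-1}=O(1/h)$,
because $\log U_\xi=\frac12\log\Xi+O(h)$.

\textbf{Complex coupling.}
There is an operator $0\le\mathsf A\le1$ such that
\begin{equation}\label{eq:sandwich}
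 \mathsf O_\xi^{-1}=\mathsf O_0^{-1/2}
 \bigl(\mathsf A+e^\xi(1-\mathsf A)\bigr)^{-1}\mathsf O_0^{-1/2}.
\end{equation}
This gives the trace bound and analyticity in $\xi$. The Fredholm series of
$\mathsf K$ is analytic for $|\Im\xi|<\pi+\eta$, so the two determinants
agree. Finally, the numerical range of $\mathsf O_\xi$ lies in the stated
cone.
\end{proof}

\begin{lemma}\label{lem:complex}
Fix $|\Im\xi|<\pi$. There is $\delta>0$ such that $\Delta$ extends
analytically to $E\in\C$ and $h\in\mathbb S=\{|\arg h|<\pi/2+\delta\}$. For
$h\in\mathbb S$ with $|h|\le1$,
\begin{equation}\label{eq:apriori}
 |\Delta|\le e^{C|E|/|h|}\quad(E\in\C),\qquad
 |h\log\Delta|\le C\quad(|E|\le1/C).
\end{equation}
\end{lemma}

\begin{proof}
Choose $\delta<\pi/8$ so that $\Xi\ne0$ for $|\arg(\pm u)|\le3\delta$. For
$|\arg\varrho|<3\delta$ and $g=h/\varrho$ with $\Re g>0$, put
\[
 \log U(u)=\int_\R\frac{\log\Xi(\varrho t)}{g\cosh(2\pi(u-t)/g)}\dd t,\qquad
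 \mathsf K=U^{-1/2}\sech(-ig\partial_u/2)\,U^{-1/2}.
\]
Splitting the multiplier into two factors writes $\mathsf K$ as a product of
two Hilbert--Schmidt operators. It is an analytic trace-class function of
$(\varrho,h)$. Changing $|\varrho|$ conjugates it by a dilation, so its
determinant does not depend on $\varrho$. This gives the extension.

For $h\in\mathbb S$, take $\varrho=e^{\pm2i\delta}$, with the sign of
$\arg h$. Then $|\arg g|\le\pi/2-\delta$. Since $\log\Xi(\varrho t)$ is
Lipschitz in $t$, we get $\log U(u)=\frac12\log\Xi(\varrho u)+O(|h|)$. The
multiplier is bounded and has $L^1$ norm $O(1/|h|)$. Hence
$\|\mathsf K\|\le C$ and $\|\mathsf K\|_1\le C/|h|$, which gives
\eqref{eq:apriori}.
\end{proof}

\subsection{The classical vanishing action}\label{sec:classical}

Let $0<\theta<\pi$. We quote the following from
\cite[Lemmas~4.1 and~C.1, and the proof of Proposition~C.2]{KO}.
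The action $V=P+Z+i\xi$ continues analytically through $1+\lambda$ and
vanishes there. With $d=1+\lambda-E$,
\begin{equation}\label{eq:Vprime}
 V'(E)=-\frac{2\,\mathrm K(k)}{\pi\sqrt\lambda}
 =-\frac2{\pi\sqrt\lambda}\int_0^{\pi/2}
 \frac{\dd\vartheta}{\sqrt{(1-\frac d2\cos^2\vartheta)
 (1-\frac d{2\lambda}\sin^2\vartheta)}} .
\end{equation}
Here $k=k(E,\lambda)=((1+\lambda)^2-E^2)/(4\lambda)$ and
$\mathrm K(k)=\int_0^{\pi/2}(1-k\sin^2\vartheta)^{-1/2}\dd\vartheta$, and the
branches are continued from the corner.

\begin{lemma}\label{lem:classical}
On $\mathcal Q_\lambda$ the function $V$ is analytic and
$\Re(\sqrt\lambda\,V')<0$. It tends to infinity as $E\to\infty$ in
$\mathcal C_1$. Its continuous extension to $\Sigma_\lambda$ has $\Re V>0$
except at $1+\lambda$.
\end{lemma}

\begin{proof}
For $E=s+\lambda t$ with $s,t>-1$,
\[
 4(1-k)=\bigl(s-1+\lambda(t+1)\bigr)\bigl(t-1+(s+1)/\lambda\bigr).
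\]
The two factors lie in the upper and lower half-planes. So
$k\notin[1,\infty)$ and $\Re\mathrm K(k)>0$. The asymptotics
$\mathrm K(k)\sim\log(-k)/(2\sqrt{-k})$ give $V\sim-\frac2\pi\log^2E$ in
$\mathcal C_1$. For $E\in\Sigma_\lambda\setminus\{1+\lambda\}$, integration
of \eqref{eq:Vprime} from the corner gives
\[
 V(E)=\frac2\pi\int_0^1\!\!\int_0^{\pi/2}
 \Bigl(\frac1d-\frac\tau2\cos^2\vartheta\Bigr)^{-1/2}
 \Bigl(\frac\lambda d-\frac\tau2\sin^2\vartheta\Bigr)^{-1/2}
 \dd\vartheta\dd\tau .
\]
Here $d$ lies in the upper half-plane or in $(0,2]$, and $d/\lambda$ lies in
the lower half-plane or in $(0,2]$. The two factors therefore have arguments
in $[0,\pi/2)$ and $(-\pi/2,0]$. Their product has positive real part.
\end{proof}

\section{Exact quantization}\label{sec:exact}

\subsection{Determinants as limits of a solution}

\begin{lemma}\label{lem:psi}
Let $h>0$ and $|\Im\xi|<\pi$. There is a meromorphic solution
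$\psi(u)=\psi(u;\xi)$ of
\begin{equation}\label{eq:psi}
 \psi(u+i\eta)+\psi(u-i\eta)=\frac{2E}{U_\xi(u)}\,\psi(u)
\end{equation}
which is entire in $E$, for $u$ outside a fixed discrete set, and analytic for
$|\Im u|<(\pi-|\Im\xi|+3\eta)/2$. Uniformly in closed substrips,
\begin{equation}\label{eq:limits}
 e^{-\pi u/h}\psi(u)\longrightarrow\Delta(\pm E;\xi)
 \qquad(\Re u\to\pm\infty).
\end{equation}
\end{lemma}

\begin{proof}
Put $\kappa_\pm(u)=e^{\mp\pi u/h}\kappa(u)$. Let $\mathsf K_\pm$ be the
operators on bounded continuous functions with the bounded kernels
$\kappa_\pm(u-t)$, taken against the finite measure $\dd t/U_\xi(t)$. The
exponential factors cancel in each term of the Fredholm series, so both
operators have determinant $\Delta$. By Fredholm's theory,
$\varphi=\Delta(E)(1-E\mathsf K_+)^{-1}1$ is entire in $E$. It satisfies
\begin{equation}\label{eq:phi}
 \varphi(u)=\Delta(E)+E\int_\R\kappa_+(u-t)\frac{\varphi(t)}{U_\xi(t)}\dd t .
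\end{equation}
Since $\kappa_++\kappa_-=2/h$, the operator $1+E\mathsf K_-$ is a rank-one
perturbation of $1-E\mathsf K_+$. Taking determinants gives
\[
 \Delta(-E)=\Delta(E)+\frac{2E}h\int_\R\frac{\varphi(t)}{U_\xi(t)}\dd t .
\]
Now $\kappa_+$ tends to $0$ at $+\infty$ and to $2/h$ at $-\infty$. Hence
$\varphi(\pm\infty)=\Delta(\pm E)$.

The right side of \eqref{eq:phi} is analytic within distance $\eta$ of the
contour. Move the contour repeatedly inside the strip where $U_\xi$ is
analytic and zero-free. This gives the stated domain, and dominated
convergence gives the limits there. The poles of $\kappa_+$ at $\pm i\eta$
yield $\varphi(u+i\eta)-\varphi(u-i\eta)=-2iE\varphi(u)/U_\xi(u)$. So
$\psi=e^{\pi u/h}\varphi$ solves \eqref{eq:psi}, and this equation continues
it meromorphically.
\end{proof}

\subsection{The connection formula}

Let $0<\theta<\pi$. The point $u_0=(i\pi-\xi)/2$ is a simple zero of $\Xi$,
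and the only zero on the line $\Im u=\beta:=(\pi-\theta)/2$. Put
\[
 s=s(u)=e^{2\pi(u-u_0)/h},\qquad \alpha=e^{\pi u_0/h},\qquad
 \gamma=e^{-\pi\xi/2h}.
\]
Write $U=U_\xi$ and $\widetilde U(u)=U_{\xi-i\pi}(u-i\pi/2)$, and introduce
the row vectors
\begin{align*}
 \bpsi(u)&=\bigl(\psi(u;\xi),\ \psi(-u;\xi)\bigr),\\
 \widetilde\bpsi(u)&=\bigl(\psi(u-i\pi/2;\xi-i\pi),\
 \psi(i\pi/2-u;\xi-i\pi)\bigr).
\end{align*}
They solve \eqref{eq:psi} with the coefficients $U$ and $\widetilde U$,
respectively.

\begin{prop}\label{prop:connection}
For every $h>0$ we have $\widetilde U/U=(1-is)/(1+is)$ and
\begin{equation}\label{eq:connection}
 (1+is)\,\widetilde\bpsi=\bpsi
 \begin{pmatrix}D_2/\alpha&0\\0&\alpha D_4\end{pmatrix}
 \begin{pmatrix}1&i\\is^2&1\end{pmatrix}
 \begin{pmatrix}\gamma/D_3&0\\0&1/(\gamma D_1)\end{pmatrix}.
\end{equation}
\end{prop}

\begin{proof}
\textbf{The coefficients.}
Both $U$ and $\widetilde U$ satisfy the functional equation in
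\eqref{eq:Uprop}, with the same $\Xi$. By that equation, both are analytic
near the closed strip $|\Im u-\beta|\le\eta/2$, and each has a single simple
zero there. The zero of $U$ is $u_0+i\eta/2$, where $s=i$. The zero of
$\widetilde U$ is $u_0-i\eta/2$, where $s=-i$. Also $\widetilde U/U\to\mp1$ as
$\Re u\to\pm\infty$. So
\[
 f=\frac{\widetilde U}U\,\frac{1+is}{1-is}
\]
is analytic and zero-free on this strip, and tends to $1$ at both ends. Since
$s(u+i\eta)=-s(u)$, it satisfies $f(u+i\eta)f(u)=1$. It is therefore entire
and bounded, so $f=1$. In particular $(1+is)\widetilde\bpsi$ solves
\eqref{eq:psi} with the coefficient $U$.

\textbf{The Wronskians.}
Put $\omega=e^{\pi(u-u_0)/h}$ and
\[
 (\psi_+,\psi_-)=\bpsi\diag(1/\alpha,\alpha),\qquad
 (\chi_+,\chi_-)=(1+is)\widetilde\bpsi\diag(1/\gamma,\gamma).
\]
These four solutions are analytic for $|\Im u-\beta|<3\eta/2$. By
\eqref{eq:limits} their leading terms are
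\[
 \begin{array}{c|cccc}
 &\psi_+&\psi_-&\chi_+&\chi_-\\\hline
 \Re u\to+\infty&D_1\omega&D_3\omega^{-1}&iD_4\omega^3&iD_2\omega\\
 \Re u\to-\infty&D_3\omega&D_1\omega^{-1}&D_2\omega&D_4\omega^{-1}
 \end{array}
\]
The Wronskian $W[f,g]=f(u+i\eta)g(u)-f(u)g(u+i\eta)$ of two solutions is
$i\eta$-periodic. Here it is analytic on a strip of width $2\eta$, so it is
entire and has a Laurent expansion in $\omega^4$. We have
$W[\omega^j,\omega^k]=(i^j-i^k)\omega^{j+k}$. In each of the following
Wronskians, the growth at the two ends leaves a single power of $\omega^4$,
and one end determines its coefficient:
\begin{gather*}
 W[\psi_+,\psi_-]=2iD_1D_3,\qquad
 W[\chi_+,\psi_-]=2iD_1D_2,\qquad W[\psi_+,\chi_+]=-2D_1D_4\omega^4,\\
 W[\chi_-,\psi_-]=-2D_2D_3,\qquad W[\psi_+,\chi_-]=2iD_3D_4 .
\end{gather*}
The identity $W[\psi_+,\psi_-]\chi=W[\chi,\psi_-]\psi_++W[\psi_+,\chi]\psi_-$
now gives
\begin{equation}\label{eq:columns}
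 D_3\chi_+=D_2\psi_++i\omega^4D_4\psi_-,\qquad
 D_1\chi_-=iD_2\psi_++D_4\psi_- .
\end{equation}
This is \eqref{eq:connection}.
\end{proof}

\subsection{The trace of the monodromy}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
By analytic continuation in $\xi$ and $E$, we may assume that $0<\theta<\pi$
and that no $D_j$ vanishes.

\textbf{Translation by $i\pi$.}
Replace $u$ by $i\pi-u$ in \eqref{eq:connection}. This exchanges the
components of $\widetilde\bpsi$, turns $\bpsi(u)$ into $\bpsi(u-i\pi)$ with
its components exchanged, and turns $s$ into $s^*=\Lambda/s$. Eliminating
$\widetilde\bpsi$ between the two formulas gives
\[
 \sigma(u)\bpsi(u-i\pi)=\bpsi(u)T(u),\qquad \sigma=(1+is)(1-is^*).
\]
Here $T$ is conjugate, by a diagonal matrix independent of $u$, to
\[
 \begin{pmatrix}x&0\\0&x^{-1}\end{pmatrix}
 \begin{pmatrix}1&i\\is^2&1\end{pmatrix}
 \begin{pmatrix}y&0\\0&y^{-1}\end{pmatrix}
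 \begin{pmatrix}1&-is^{*2}\\-i&1\end{pmatrix},\qquad
 x=\frac{D_2}{\alpha^2D_4},\quad y=\frac{\gamma^2D_1}{D_3}.
\]
By \eqref{eq:actions}, $xy=X^{-1}$ and $x/y=\Lambda Y^{-1}$. Multiplying out
shows that $T(u)$ is conjugate, again by a constant diagonal matrix, to
$\mathcal T(s^2/\Lambda)$.

Since $\widetilde U(i\pi-u)=\widetilde U(u)$, Proposition~\ref{prop:connection}
also gives $U(u-i\pi)/U(u)=\sigma(u+i\eta)/\sigma(u)$. Let $\Psi(u)$ be the
matrix with rows $U(u)\bpsi(u+i\eta)$ and $\bpsi(u)$. Its determinant is
$2iD_1D_3U(u)$. By \eqref{eq:psi} and \eqref{eq:Uprop},
\begin{equation}\label{eq:twoshifts}
 U(u)\Psi(u+i\eta)=L(u+i\eta/2)\Psi(u),\qquad
 \sigma(u)\Psi(u-i\pi)=\Psi(u)T(u).
\end{equation}

\textbf{Comparison of the two shifts.}
We have $N\eta=M\pi$. Compute $\Psi(u-iM\pi)$ from each equation in
\eqref{eq:twoshifts} and take traces. Lemma~\ref{lem:chambers} gives
\begin{gather*}
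 \tr\bigl[T(u)T(u-i\pi)\cdots T(u-i(M-1)\pi)\bigr]=\mu(u)\,m,\\
 \mu(u)=\prod_{k=0}^{M-1}\sigma(u-ik\pi)
 \prod_{j=1}^N\frac{U(u-ij\eta)}{\Xi(u-i(j-\frac12)\eta)} .
\end{gather*}
As $\Re u\to+\infty$, the first product is asymptotic to
$i^{M-N}e^{N\xi/2+Nu}e^{-i\pi N(M-1)/2}$. The second is asymptotic to
$e^{-N\xi/2-Nu}e^{i\pi M(N-1)/2}$. Hence $\mu(u)\to1$.

With $\zeta=s^2/\Lambda$, the trace on the left is
$\tr[\mathcal T(q^M\zeta)\cdots\mathcal T(q\zeta)]$. This Laurent polynomial
has degree at most $M$ and is invariant under $\zeta\mapsto q\zeta$. Its
coefficients of $\zeta^{\pm M}$ are traces of products of strictly triangular
matrices, so they vanish. The trace is thus constant, and it equals $m$. This
proves (ii), and (i) is the case $M=1$.
\end{proof}

\subsection{Exact equations for the zeros}

Fix $0<\theta<\pi$ for the rest of the paper. Choose $\mathbb S$ so that
Lemma~\ref{lem:complex} applies to both $\xi$ and $\xi-i\pi$. The
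substitution $E\mapsto-E$ exchanges $D_j$ and $D_{j+2}$. For real $h$, the
operation
\begin{equation}\label{eq:conj}
 f(E;\xi)\longmapsto\overline{f(\bar E;\bar\xi+i\pi)}
\end{equation}
exchanges $D_1$ with $D_4$, and $D_2$ with $D_3$.

\begin{prop}\label{prop:bethe}
Put $c_1=c_3=\pi+i\xi$ and $c_2=c_4=-i\xi$. The functions
\begin{equation}\label{eq:bethe}
 \frac{D_{j+1}^2+e^{2\pi ic_j/h}D_{j-1}^2}{D_j},\qquad j=1,\dots,4,
\end{equation}
are analytic on $\C\times\mathbb S$. For $h$ outside a countable subset of
$\mathbb S$, no two of the $D_j$ have a common zero.
\end{prop}

\begin{proof}
\textbf{Real $h$.}
The zeros of the four determinants lie in disjoint cones. Write the second
identity in \eqref{eq:columns} at $u$ and at $-u$, and eliminate $\psi(-u)$.
The result is
\[
 (D_2^2+\alpha^4D_4^2)\,\psi(u)
 =\alpha D_1\bigl(\alpha^2D_4\chi_-(-u)-iD_2\chi_-(u)\bigr),
\]
where $\alpha^4=e^{2\pi ic_1/h}$. At a zero of $D_1$ we have $D_3\ne0$, so
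$\psi\not\equiv0$ by \eqref{eq:limits}. Choosing $u$ with $\psi(u)\ne0$ shows
that \eqref{eq:bethe} is entire in $E$ for $j=1$. The two symmetries give the
other indices.

\textbf{Complex $h$.}
Let $\mathcal Y$ be an irreducible component of $\{D_j=0\}$ in
$\C\times\mathbb S$. Since $D_j=1$ at $E=0$, the function $h$ is not constant
on $\mathcal Y$. Following Hartogs, consider
\[
 v(h)=\sup\{-\log|E|:(E,h)\in\mathcal Y\},\qquad\sup\emptyset=-\infty .
\]
This function is upper semicontinuous. A local Puiseux parametrization of
$\mathcal Y$ at a maximizing point gives the sub-mean inequality. So $v$ is
subharmonic and not identically $-\infty$, and it is finite off a polar set.
Hence $\mathcal Y$ contains uncountably many points with $h>0$.

By the real case, $\mathcal Y$ cannot lie in the zero set of another $D_k$.
It therefore meets that set in a discrete set. Nor can $\mathcal Y$ lie in
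the polar set of \eqref{eq:bethe}, since points of indeterminacy are
discrete. There are only countably many components, so both claims follow.
\end{proof}

\section{Expansions of the actions}\label{sec:real}

\subsection{The resolvent parametrix}

Let $a(x,p)=\cosh p+\lambda\cosh x$. Define $r_0=(a-E)^{-1}$ and
\begin{equation}\label{eq:recursion}
 \begin{aligned}
 r_k&=-r_0\sum_{l=1}^k\frac{(-1)^l}{4^l(2l)!}
 \bigl(\cosh p\,\partial_x^{2l}+\lambda\cosh x\,\partial_p^{2l}\bigr)r_{k-l},\\
 F^{(k)}(E)&=-\frac1{2\pi}\int_0^E\iint_{\R^2}r_k(x,p;E')\dd x\dd p\dd E' .
 \end{aligned}
\end{equation}

\begin{prop}\label{prop:real}
Let $\lambda=e^\xi$ with $|\Im\xi|<\pi$. Outside
$[1,\infty)+\lambda[1,\infty)$ and for $h>0$, we have
$h\log\Delta\simeq\sum_kF^{(k)}h^{2k}$.
\end{prop}

\begin{proof}
Let $E$ range over a compact set outside the cone, and put
$\mathsf R=(\mathsf O_\xi-E)^{-1}$. The numerical range gives
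$\|\mathsf R\|\le C$. Since $\mathsf R=\mathsf O_\xi^{-1}(1+E\mathsf R)$, we
also have $\|\mathsf R\|_1\le C/h$. As $\partial_E\log\Delta=-\tr\mathsf R$
and the domain is star-shaped, it suffices to expand $h\tr\mathsf R$.

Put $\mathfrak m=\cosh\Re x+\cosh\Re p$. For some $\rho>0$ we have
$|a-E|\ge c\,\mathfrak m$ on the tube $|\Im x|,|\Im p|\le2\rho$. Let
$\|r\|_t$ be the supremum of $\mathfrak m|r|$ on the tube of width $t$.

\textbf{A trace identity.}
For the Weyl quantization, half the anticommutator of $\mathsf O_\xi$ and
$\Op(r)$ has symbol
\[
 \mathcal L_hr=\cosh p\,\cos(h\partial_x/2)r
 +\lambda\cosh x\,\cos(h\partial_p/2)r .
\]
Here $\cos(h\partial/2)$ is the average of the shifts by $\pm ih/2$. If $r$
is analytic, $\|r\|_\rho<\infty$ and $h<\rho$, then
\begin{equation}\label{eq:traceid}
 \frac1{2\pi h}\iint r=\tr\bigl[\mathsf R\Op\bigl((\mathcal L_h-E)r\bigr)\bigr].
\end{equation}
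To see this, first replace $r$ by $re^{-\epsilon(x^2+p^2)}$. Then $\Op(r)$ is
trace class, it and its adjoint map into the domains of $\cosh\mathsf p$ and
$\cosh\mathsf x$, and \eqref{eq:traceid} is cyclicity of the trace. As
$\epsilon\to0$, the operators $\Op((\mathcal L_h-E)r)$ stay bounded, by the
Calder\'on--Vaillancourt theorem, and converge weakly. Since $\mathsf R$ is
trace class, the identity passes to the limit.

\textbf{Iteration.}
Write $\mathcal L_h-E=(a-E)(1-\mathcal K_h)$. Cauchy's estimate gives
\[
 \|\mathcal K_hr\|_{t'}\le C|h|^2(t-t')^{-2}\|r\|_t
\]
for complex $h$ with $|h|\le t-t'$. Take $n$ steps of size $\rho/n$, starting
at $t=2\rho$. For a small fixed $\varepsilon$ and $|h|\le\varepsilon/n$, we
obtain $\|\mathcal K_h^jr_0\|_\rho\le Ce^{-j}$ for $j\le n$. Put
\[
 r^{(n)}=\sum_{j<n}\mathcal K_h^jr_0,\qquad g_n(h)=\frac1{2\pi}\iint r^{(n)} .
\]
Then $g_n$ is even and analytic for $|h|\le\varepsilon/n$, and
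$g_{n+1}-g_n=O(e^{-n})$ on the common disc. Moreover
$(\mathcal L_h-E)r^{(n)}=1-(a-E)\mathcal K_h^nr_0$. By \eqref{eq:traceid} and
the Calder\'on--Vaillancourt theorem,
\[
 |h\tr\mathsf R-g_n(h)|\le Ce^{-n}\qquad(0<h\le\varepsilon/n).
\]
Lemma~\ref{lem:gevrey}(a) applies. The Taylor coefficients of $r^{(n)}$
stabilize to those of the formal solution $\sum r_kh^{2k}$ of
$(\mathcal L_h-E)r=1$.
\end{proof}

\subsection{Identification of the actions}

Write $\widehat F_j$ for the resulting expansion of $h\log D_j$ on
$\C\setminus\mathcal C_j$, and $F_j$ for its leading term. We have
$F^{(0)}=\frac1{2\pi}\iint\log(1-E/a)$. By dominated convergence, each $F_j$
is continuous on all of $\Sigma_\lambda$. Put
\begin{equation}\label{eq:Vj}
 V_j=c_j+\frac1{\pi i}(F_{j-1}-F_{j+1}).
\end{equation}

\begin{lemma}\label{lem:Vj}
We have $V_1=P+Z+i\xi$ and $V_4=P-Z-i\xi$. Moreover, $\Re V_j>0$ on
$\Sigma_\lambda$ except at the vertex of $\mathcal C_j$.
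\end{lemma}

\begin{proof}
First let $\lambda>0$ and let $E$ be small. In the variables $x=u-v$,
$p=u+v$, we have $a=\sqrt{\Xi(u)}\cosh(v-v_0(u))$ for a real function $v_0$.
Integrating in $v$, and then setting $\sin\vartheta=\sech u$, gives
\[
 \partial_E\bigl[F^{(0)}(E)-F^{(0)}(-E)\bigr]
 =-2\int_\R\frac{\dd u}{\sqrt{\Xi(u)-E^2}}
 =-2e^{-\xi/2}\,\mathrm K\bigl(k(E,-\lambda)\bigr).
\]
This identity continues to $|\Im\xi|<\pi$. Apply it at $\xi-i\pi$ and compare
with \eqref{eq:Vprime}. We get $V_1'=V'$ near $E=0$. Both functions equal
$\pi+i\xi$ at zero, so $V_1=V$.

The operation \eqref{eq:conj} sends $V_1$ to $V_4$. It also fixes $P$ and
sends $Z$ to $\pi-Z$, which gives the formula for $V_4$. Finally
$V_{j+2}(E)=V_j(-E)$, so the positivity follows from
Lemma~\ref{lem:classical}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}(i) and of \eqref{eq:first}]
By \eqref{eq:actions},
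\[
 P_h+Z_h=\pi+\frac h{\pi i}\log\frac{D_4}{D_2},\qquad
 P_h-Z_h=\frac h{\pi i}\log\frac{D_3}{D_1}.
\]
Proposition~\ref{prop:real} gives the expansions, and Lemma~\ref{lem:Vj}
gives their leading terms. For the next term, two integrations by parts give
$\iint r_1=-\frac1{12}\iint r_0^3\,a_{xx}a_{pp}$. Replace $a$ temporarily by
$\lambda'\cosh p+\lambda\cosh x$. Then this identity says that
$F^{(1)}=-\frac1{24}\lambda\partial_\lambda\,\lambda'\partial_{\lambda'}F^{(0)}$.
Since $F^{(0)}$ is homogeneous of degree zero in $(E,\lambda,\lambda')$, we
may replace $\lambda'\partial_{\lambda'}$ by
$-E\partial_E-\lambda\partial_\lambda$. The resulting operator is unchanged by
sign changes of $E$ and $\lambda$, and \eqref{eq:first} follows.
\end{proof}

\section{Borel summation}\label{sec:borel}

\subsection{A sum rule for zeros}

The cancellation in the next lemma is the symmetry of the Green function. It
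is analogous to Weil reciprocity and to the momentum sum rule for Bethe
equations. Case (ii) is needed only at a corner.

\begin{lemma}\label{lem:sumrule}
There is an absolute constant $C_0$ with the following property. Let
$A\ge1$, let $x_1,\dots,x_4\in\C\setminus\{0\}$, and let $f_1,\dots,f_4$ be
analytic for $|z|\le8$, with no zero common to any two. Suppose that
\[
 |f_j|\le e^A,\qquad |f_j(0)|\ge e^{-A},\qquad
 (f_{j+1}^2+x_jf_{j-1}^2)/f_j\ \text{is analytic},
\]
and that $|x_j|\ge e^{C_0A}$ for $j=2,3,4$.
\begin{itemize}
\item[(i)] If $|x_1|\ge e^{C_0A}$, then no $f_j$ vanishes for $|z|\le1$.
\item[(ii)] If instead $\bigl|\log|x_1|\bigr|\le A$, and $g=f_2^2+x_1f_4^2$
satisfies $|g(0)|\ge e^{-A}$, then $f_2,f_3,f_4$ do not vanish for $|z|\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Constants in this proof are absolute.

\textbf{Blaschke factors.}
Let $f$ be one of the $f_j$, or $g$ in case (ii). By Jensen's formula, $f$ has
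$O(A)$ zeros $z_k$ in $|z|<4$. Dividing them out and using Harnack's
inequality gives
\[
 \log|f(z)|\ge-CA+\sum_k\log\bigl||z|-|z_k|\bigr|\qquad(|z|\le2).
\]
Averaging over $1<|z|<2$, we find a radius $r\in(1,2)$ such that all these
functions have modulus at least $e^{-CA}$ on $|z|=r$. Let $\mathcal Z_j$ be
the zeros of $f_j$ in $|z|<r$, with multiplicity, and let $n_j$ be their
number. Let $b_j$ and $b$ be the Blaschke products of $f_j$ and $g$ for this
disc. By the maximum principle,
\begin{equation}\label{eq:blaschke}
 \log|f_j|=\log|b_j|+O(A),\qquad \log|g|=\log|b|+O(A)\qquad(|z|\le r).
\end{equation}

\textbf{The sum rule.}
Put $\sigma_j=\sum_{\mathcal Z_j}\log|b_{j-1}/b_{j+1}|$, which is finite. The
Green function of the disc is symmetric, so
$\sum_{\mathcal Z_j}\log|b_{j+1}|=\sum_{\mathcal Z_{j+1}}\log|b_j|$. Hence
\begin{equation}\label{eq:sumrule}
 \sigma_1+\sigma_2+\sigma_3+\sigma_4=0 .
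\end{equation}
On $\mathcal Z_j$ we have $|f_{j-1}/f_{j+1}|^2=1/|x_j|$. If
$|x_j|\ge e^{C_0A}$, then \eqref{eq:blaschke} gives
$\sigma_j\le-(C_0/2-C)An_j$. For large $C_0$ this proves (i).

\textbf{One neutral index.}
For (ii) it suffices to show that $\sigma_1\le CAn_2$. The function
$v=\max(\log|b_2|,\log|b_4|)$ is continuous and subharmonic, and it vanishes
on the boundary. It is the Green potential of a positive measure $\mu$ carried
by $\{|b_2|=|b_4|\}$. Since $v\ge\log|b_2|$, the mass of $\mu$ is at most
$n_2$. The zeros of $f_1$ are among those of $g$, with multiplicity. Using the
symmetry of the Green function again,
\[
 \sigma_1\le\sum_{b(z)=0}\bigl(v-\log|b_2|\bigr)(z)
 =\int\log|b|\dd\mu-\sum_{\mathcal Z_2}\log|b| .
\]
By \eqref{eq:blaschke}, $\log|b|\le2v+CA$ everywhere, and
$\log|b|\ge2v-CA$ on $\mathcal Z_2$. Finally,
\[
 \sum_{\mathcal Z_2}v=\int\log|b_2|\dd\mu=\int v\dd\mu .
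\]
So $\sigma_1\le2CAn_2$, and \eqref{eq:sumrule} forces $n_2=n_3=n_4=0$.
\end{proof}

\subsection{A zero-free sector}

\begin{prop}\label{prop:sector}
Suppose that $E_*\in\Sigma_\lambda$ is not a corner and $j$ is arbitrary, or
that $E_*=1+\lambda$ and $j\ne1$. Then there are a neighborhood of $E_*$ and
an angle $\phi'>\pi/2$ such that, in this neighborhood and for small $h$ with
$|\arg h|\le\phi'$, we have $D_j\ne0$ and $h\log D_j\simeq\widehat F_j$.
\end{prop}

\begin{proof}
Write $B(E,\rho)$ for a closed disc.

\textbf{Small energies.}
Near $E=0$, $h\log D_j$ is bounded in $\mathbb S$ by \eqref{eq:apriori}. By
Proposition~\ref{prop:real} and Lemma~\ref{lem:gevrey}(b), the expansion holds
there in every smaller sector.

\textbf{Propagation along two rays.}
Suppose $E_*$ is not a corner. By Lemma~\ref{lem:Vj}, the segment $[0,E_*]$
has a compact convex neighborhood $\mathcal N\subset\Omega_\lambda$ on which
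all $\Re V_j$ are positive. Put $h=e^{\pm i\phi}/T$ with $T\to+\infty$. Choose
$\phi>\pi/2$ close to $\pi/2$, so that both rays lie in $\mathbb S$ and avoid
the countable set of Proposition~\ref{prop:bethe}. For $E'\in\mathcal N$ put
\[
 f_j=D_j\,e^{-F_j(E')/h},\qquad x_j=e^{2\pi iV_j(E')/h}.
\]
If $\phi$ is close enough to $\pi/2$, then $|x_j|^{\pm1}\ge e^{c_*T}$, with
$c_*>0$ independent of $E'$. By \eqref{eq:Vj} and
Proposition~\ref{prop:bethe}, the functions $(f_{j+1}^2+x_jf_{j-1}^2)/f_j$ are
entire. We treat the upper ray. On the lower ray, reverse the cyclic order and
replace $x_j$ by $x_j^{-1}$.

Suppose that on $B(E',\rho)$ all $D_j$ are zero-free for large $T$ and
$h\log D_j\to F_j$ uniformly. We claim that the same holds on $B(E',2\rho)$,
provided $\rho$ is below a threshold independent of $E'$. On $B(E',\rho)$, the
quantity $T^{-1}\log|f_j|$ is at most the oscillation of $F_j$ there, up to
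$o(1)$. On $B(E',1)$ it is at most $C$, by \eqref{eq:apriori}. Hadamard's
three-circles theorem gives, for large $T$,
\begin{equation}\label{eq:threecircles}
 \log|f_j|\le\epsilon(\rho)T\quad\text{on }B(E',32\rho),\qquad
 \epsilon(\rho)\to0\quad(\rho\to0).
\end{equation}
Also $T^{-1}\log|f_j(E')|\to0$. Fix $\rho$ with $C_0\epsilon(\rho)<c_*$.
Lemma~\ref{lem:sumrule}(i), rescaled and with $A=\epsilon(\rho)T$, shows that
no $D_j$ vanishes on $B(E',4\rho)$. By \eqref{eq:apriori} and the
Borel--Carath\'eodory inequality, $h\log D_j$ is bounded on $B(E',3\rho)$.
Vitali's theorem proves the claim.

Starting at $E=0$, finitely many such steps cover $\mathcal N$. So
$h\log D_j$ is bounded near $\mathcal N$ on both rays. Subtract the truncation
of $\widehat F_j$ at order $\varepsilon T$, with $\varepsilon$ small. The
difference is bounded near $\mathcal N$ and exponentially small near $E=0$. By
the two-constants theorem it is exponentially small on $\mathcal N$. In
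particular,
\begin{equation}\label{eq:onrays}
 D_je^{-F_j/h}=1+O(|h|)\qquad(\arg h=\pm\phi).
\end{equation}

\textbf{Filling the sector.}
By Proposition~\ref{prop:real}, \eqref{eq:onrays} also holds for $h>0$. The
function $(D_je^{-F_j/h}-1)/h$ is thus bounded on three rays, and it is
$O(e^{C/|h|})$ between them. Both sectors have opening $\phi<\pi$, so the
Phragm\'en--Lindel\"of theorem shows that it is bounded for
$|\arg h|\le\phi$, uniformly in $E$. Hence $D_j\ne0$ for small $h$ in this
sector, and $h\log D_j$ is analytic and bounded there.
Lemma~\ref{lem:gevrey}(b) gives the expansion for any
$\phi'\in(\pi/2,\phi)$.

\textbf{The corner.}
Let $E_*=1+\lambda$. Choose $E'$ with $V(E')>0$ and with $\rho=|E'-E_*|$
small. Since $V'(E_*)=-1/\sqrt\lambda$, the disc $B(E',c\rho)$ lies in the
interior of $\Sigma_\lambda$, where $c>0$ depends only on $\theta$. The case
already proved applies on this disc. Define $f_j$ and $x_j$ as before. As the
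$F_j$ are continuous on $\Sigma_\lambda$, the three-circles theorem again
gives \eqref{eq:threecircles}.

For $j\ne1$ we have $\Re V_j(E_*)>0$. So $|x_j|^{\pm1}\ge e^{c_*T}$, with
$c_*$ independent of small $\rho$ and of $\phi$ near $\pi/2$. On the other
hand, $\bigl|\log|x_1|\bigr|\le C\rho T$. Fix $\rho$ small, and then $\phi$.
We have $f_j(E')\to1$ and $|x_1|^{\pm1}\to\infty$, which gives the lower bound
for $g$ in Lemma~\ref{lem:sumrule}(ii). Thus $D_2,D_3,D_4$ are zero-free on
$B(E',4\rho)$ on both rays. For these three indices, the
Borel--Carath\'eodory inequality and the two-constants theorem give
\eqref{eq:onrays} on $B(E',2\rho)$. The sector is then filled as before.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:borel}(ii)]
By Proposition~\ref{prop:sector} and \eqref{eq:actions}, $P_h$ and $Z_h$ are
analytic in $h$ and satisfy \eqref{eq:gevrey} in a sector of opening greater
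than $\pi$. Watson's theorem, stated in Appendix~\ref{app:gevrey}, applies.
\end{proof}

\section{Corner quantization}\label{sec:corner}

\subsection{The zeros of the first determinant}

By Proposition~\ref{prop:real}, $V_h=c_1+\frac h{\pi i}\log(D_4/D_2)$
satisfies $V_h\simeq\widehat V$ on $\mathcal Q_\lambda$. By
Lemma~\ref{lem:classical}, $\Re(\sqrt\lambda\,V_h')<0$ on any convex
$\mathcal U\Subset\mathcal Q_\lambda$ when $h$ is small. So $V_h$ is injective
there.

\begin{lemma}\label{lem:zeros}
For small $h>0$, the zeros of $D_1$ in $\mathcal U$ are simple, and they are
exactly the points where $w\in\{-\frac12,-\frac32,\dots\}$. If $\mathcal U$ is
a small disc about $1+\lambda$, the same is true for all small $h$ in a sector
of opening greater than $\pi$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:bethe}, $(1+e^{2\pi iw})/D_1$ is analytic wherever
$D_2D_4\ne0$. So each zero of $D_1$ is simple and carries a label
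$w=\nu\in\Z+\frac12$. We must decide which labels occur.

\textbf{Independence of $h$.}
Let $\ell=1+\sup_{\mathcal U}|V|$. By Lemma~\ref{lem:classical}, the set
$\{E\in\mathcal C_1:|V|\le\ell+1\}$ is compact. Choose a convex open set
$\mathcal U'\Subset\mathcal Q_\lambda$ containing it and $\mathcal U$. Fix
$\nu$, and consider $0<h\le\min(h_0,\ell/|\nu|)$, where $h_0$ is small and
independent of $\nu$. A zero in $\mathcal U'$ with label $\nu$ lies in the
compact set above. Hence the set of $h$ for which such a zero exists is
closed. It is open by Hurwitz's theorem, since labels are discrete. It
therefore suffices to fix $\nu$ and let $h\to0$.

\textbf{The harmonic limit.}
The solution of $w=\nu$ is $E=1+\lambda-\sqrt\lambda\,\nu h+O(h^2)$. For
$\nu>0$ it lies outside $\mathcal C_1$, so it is not a zero. For $\nu<0$, note
that $h^{-1}(\mathsf O_\xi-1-\lambda)$ is unitarily equivalent to
\[
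 \mathsf Q_h=h^{-1}\bigl(\cosh(-i\sqrt h\,\partial_t)-1\bigr)
 +\lambda h^{-1}\bigl(\cosh(\sqrt h\,t)-1\bigr).
\]
If $\lambda>0$, these forms decrease, as $h\downarrow0$, to the form of
$\mathsf Q_0=\frac12(-\partial_t^2+\lambda t^2)$. The inverses then increase
strongly to the compact operator $\mathsf Q_0^{-1}$, and so converge in norm.
As in \eqref{eq:sandwich}, they are analytic and locally bounded for
$|\Im\xi|<\pi$. Vitali's theorem gives norm convergence for our $\lambda$ too.
Since $|\nu|\sqrt\lambda$ is an eigenvalue of $\mathsf Q_0$, the determinant
$D_1$ has a zero at $1+\lambda+|\nu|\sqrt\lambda\,h+o(h)$. Its label is
$\nu+o(1)$, and hence $\nu$.

\textbf{Complex $h$.}
By Proposition~\ref{prop:sector}, $V_h=V+O(h^2)$ on a disc $\mathcal U'$ about
the corner, for $h$ in a sector. Choose $\mathcal U'$ small, and then $\ell$
so small that $\{|V|\le2\ell\}$ is compact in $\mathcal U'$. Take
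$\mathcal U\subset\{|V|<\ell/2\}$. The same open-and-closed argument works on
the connected set of $h$ in the sector with $|h|\le\min(h_0,\ell/|\nu|)$.
\end{proof}

\subsection{The Gamma factor}

\begin{proof}[Proof of Theorem~\ref{thm:corner}]
We may enlarge $\mathcal U$ so that it contains the corner. We also use a
slightly larger set for upper bounds. By Lemma~\ref{lem:zeros},
\[
 G_h=(2\pi)^{-1/2}X^{-1}h^w\,\Gamma(\tfrac12+w),\qquad
 X^{-1}=e^{-i\pi^2/h}\frac{D_1D_2}{D_3D_4},
\]
is analytic and zero-free. We have $|X^{-1}|\le e^{C/|h|}$, by
\eqref{eq:apriori} and the expansions of $D_3$ and $D_4$. Since
$|w|\le C/|h|$, Stirling's formula and the reflection formula give
$|h^w\Gamma(\frac12+w)|\le e^{C/|h|}$ when $w$ is at distance at least $1/4$
from the poles. The maximum principle on the remaining small discs gives
$|G_h|\le e^{C/|h|}$ throughout.

Choose an interior energy $E_1\in\mathcal U$ with $V(E_1)>0$. Near $E_1$,
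define $J_h=h\log G_h$ by
\begin{equation}\label{eq:J}
 J_h=-2\pi iP_h+V_h(\log V_h-1)+h\,\Phi(V_h/h),
\end{equation}
where $\Phi(w)=\log\Gamma(\frac12+w)-w\log w+w-\frac12\log2\pi$. Stirling's
series for $\Phi$ is odd in $1/w$ and has remainders of the form
\eqref{eq:gevrey}. Apply Lemma~\ref{lem:gevrey}(a) to the expressions obtained
by truncating all the series in \eqref{eq:J} at order $n$. This shows that
$J_h$ has an even expansion near $E_1$, with the stated leading term.

Continue $J_h$ to $\mathcal U$. Its real part is bounded above and $J_h(E_1)$
is bounded. By the Borel--Carath\'eodory inequality it is locally bounded.
Lemma~\ref{lem:gevrey}(c) then gives $J_h\simeq\widehat J$ on $\mathcal U$.
This proves \eqref{eq:gammaX}. Since $XY=\Lambda e^{2\pi iw}$,
Theorem~\ref{thm:exact}(i) can be written
\[
 m=X(1+e^{-2\pi iw})+X^{-1}(1+\lambda^{2N}e^{2\pi iw}).
\]
The identity $\Gamma(\frac12+w)\Gamma(\frac12-w)=\pi/\cos\pi w$ now gives
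\eqref{eq:twogamma}.

For (ii), let $\mathcal U$ be a small disc about the corner and let
$|\arg h|\le\phi'$, with $\phi'$ slightly larger than $\pi/2$. By
Proposition~\ref{prop:sector} and Lemma~\ref{lem:zeros}, $G_h$ is still
zero-free and obeys the same upper bound. At $E_1$ the argument of $V_h/h$
stays away from $\pm\pi$, so \eqref{eq:J} is analytic and bounded in $h$.
Thus $J_h$, like $V_h$, is analytic and bounded in the sector, locally
uniformly in $E$. Lemma~\ref{lem:gevrey}(b) and Watson's theorem complete the
proof.
\end{proof}

\appendix
\section{Gevrey expansions}\label{app:gevrey}

We use Watson's theorem in the following form; see \cite{Sokal}. Suppose that
$f$ is analytic and satisfies \eqref{eq:gevrey} for $0<|h|<h_0$ and
$|\arg h|<\phi$, where $\phi>\pi/2$. Then its series is Borel summable, and
the Borel sum equals $f(h)$ for small $h>0$.

The remaining facts are of a standard kind. All the bounds in them are locally
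uniform in parameters.

\begin{lemma}\label{lem:gevrey}
\leavevmode
\begin{itemize}
\item[(a)] Let $f$ be defined on a ray or sector, and let $g_n$ be analytic
for $|h|\le\varepsilon/n$. Suppose that $|g_{n+1}-g_n|\le Ce^{-cn}$ and
$|f-g_n|\le Ce^{-cn}$ wherever these are defined. Then
$f\simeq\sum a_kh^k$, where $a_k$ is the limit of the $k$th Taylor coefficient
of $g_n$.
\item[(b)] If $f$ is analytic and bounded near the vertex of a sector
$|\arg h|<\phi$, and $f\simeq\widehat f$ for $h>0$, then $f\simeq\widehat f$
in every smaller sector.
\item[(c)] Let $f_h(E)$ be analytic on a connected open set, and locally
bounded uniformly for small $h>0$. If $f_h\simeq\widehat f$ on some disc, then
the coefficients of $\widehat f$ extend analytically and
$f_h\simeq\widehat f$ on the whole set.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Put $g_0=0$, $d_j=g_{j+1}-g_j$ and $\rho_j=\varepsilon/(j+1)$. Given $h$,
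choose $n$ with $\rho_n\le2|h|<\rho_{n-1}$. The remainder of order $l$ is made
up of $f-g_n$, the Taylor tails of order $l$ of the $d_j$ with $j<n$, and
minus the Taylor polynomials of degree less than $l$ of the $d_j$ with
$j\ge n$. By Cauchy's estimate, the term with index $j$ is at most
$Ce^{-cj}(2|h|/\rho_j)^l$, and $f-g_n$ obeys this bound with $j=n$. The sum is
at most $C^{l+1}l!\,|h|^l$.

(b) Let $g_n=\sum_{k<n}a_kh^k$. For small $\varepsilon$ and
$|h|\le2\varepsilon/n$, the function $g_n$ is bounded and
$g_{n+1}-g_n=O(e^{-n})$. Also $f-g_n=O(e^{-n})$ if in addition $h>0$. The
two-constants theorem in each half of the sector gives $f-g_n=O(e^{-cn})$ for
$|h|\le\varepsilon/n$ in a smaller sector. Apply (a).

(c) Let $g_n$ be the polynomial in $h$ of degree less than $n$ that
interpolates $f_h$ at the Chebyshev nodes of $[0,\varepsilon/n]$. It is
analytic in $E$. The Lebesgue constant is $O(n)$. So, for
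$0<h\le\varepsilon/n$, the difference $f_h-g_n$ is $O(n)$ on compact sets and
$O(n(C\varepsilon)^n)$ on a smaller disc. On a given compact set the
two-constants theorem makes it $O(n(C\varepsilon)^{\tau n})$, with $\tau>0$
independent of $\varepsilon$. Choose $\varepsilon$ so that this is
$O(20^{-n})$. A polynomial of degree $n$ that is bounded by $1$ on $[0,\rho]$
is bounded by $6^n$ for $|h|\le\rho$, by Bernstein's lemma. Hence
$g_{n+1}-g_n=O(e^{-n})$ for $|h|\le\varepsilon/(n+1)$. Apply (a).
\end{proof}

\begin{thebibliography}{GHM16b}

\bibitem[AHT23]{AHT} M.~Alim, L.~Hollands and I.~Tulli,
\emph{Quantum curves, resurgence and exact WKB},
SIGMA \textbf{19} (2023), 009.

\bibitem[BF01]{BF} V.~Buslaev and A.~Fedotov,
\emph{On the difference equations with periodic coefficients},
arXiv:math-ph/0206020.

\bibitem[BGT17]{BGT} G.~Bonelli, A.~Grassi and A.~Tanzini,
\emph{Quantum curves and $q$-deformed Painlev\'e equations},
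arXiv:1710.11603.

\bibitem[BO26]{BO} S.~Becker and I.~Oltman,
\emph{Spectra of non-self-adjoint almost Mathieu matrices and the Scottish
flag operator}, arXiv:2608.30191.

\bibitem[DL23]{DL1} F.~Del Monte and P.~Longhi,
\emph{The threefold way to quantum periods: WKB, TBA equations and
$q$-Painlev\'e}, SciPost Phys. \textbf{15} (2023), 112.

\bibitem[DL24]{DL2} F.~Del Monte and P.~Longhi,
\emph{Monodromies of second order $q$-difference equations from the WKB
approximation}, arXiv:2406.00175.

\bibitem[GHM14a]{GHM} A.~Grassi, Y.~Hatsuda and M.~Mari\~no,
\emph{Topological strings from quantum mechanics}, arXiv:1410.3382.

\bibitem[GHM14b]{GHM2} A.~Grassi, Y.~Hatsuda and M.~Mari\~no,
\emph{Quantization conditions and functional equations in ABJ(M) theories},
arXiv:1410.7658.

\bibitem[GS17]{GS} J.~Gu and T.~Sulejmanpasic,
\emph{High order perturbation theory for difference equations and Borel
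summability of quantum mirror curves}, arXiv:1709.00854.

\bibitem[HKT16]{HKT} Y.~Hatsuda, H.~Katsura and Y.~Tachikawa,
\emph{Hofstadter's butterfly in quantum geometry}, arXiv:1606.01894.

\bibitem[JK19]{JK} S.~Jitomirskaya and I.~Krasovsky,
\emph{Critical almost Mathieu operator: hidden singularity, gap continuity,
and the Hausdorff dimension of the spectrum}, arXiv:1909.04429.

\bibitem[JKK20]{JKK} S.~Jitomirskaya, L.~Konstantinov and I.~Krasovsky,
\emph{On the spectrum of critical almost Mathieu operators in the rational
case}, arXiv:2007.01005.

\bibitem[KMZ15]{KMZ} R.~Kashaev, M.~Mari\~no and S.~Zakany,
\emph{Matrix models from operators and topological strings, 2},
arXiv:1505.02243.

\bibitem[KO26]{KO} F.~Klopp and I.~Oltman,
\emph{The spectrum of the discrete Mathieu operator with nonreal coupling},
arXiv:2610.27487.

\bibitem[Sok80]{Sokal} A.~D.~Sokal,
\emph{An improvement of Watson's theorem on Borel summability},
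J. Math. Phys. \textbf{21} (1980), 261--263.

\bibitem[TW96]{TW} C.~A.~Tracy and H.~Widom,
\emph{Proofs of two conjectures related to the thermodynamic Bethe ansatz},
Comm. Math. Phys. \textbf{179} (1996), 667--680.

\bibitem[Vor83]{Voros} A.~Voros,
\emph{The return of the quartic oscillator. The complex WKB method},
Ann. Inst. H. Poincar\'e Sect. A \textbf{39} (1983), 211--338.

\end{thebibliography}

\end{document}
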